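\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\git}{/\!\!/}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\eu}{\mathsf{eu}}
\mathchardef\mhyphen="2D
\newcommand{\tss}{\theta\mhyphen ss}
\newcommand{\tst}{\theta\mhyphen st}

\begin{document}

\title[Orientifold DT invariants and Chow groups]{Orientifold Donaldson-Thomas invariants and Chow groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

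\begin{abstract}
Franzen and Young identified the cohomological orientifold Donaldson-Thomas invariants of a $\sigma$-symmetric quiver, for any $\sigma$-compatible stability, with the rational Chow groups of its $\sigma$-stable moduli spaces. We give a short proof of their theorem. The main point is that a cohomology class on an unstable stratum is algebraic as soon as its product with the normal Euler class is algebraic. The Chow groups of the strata therefore never have to be computed, and Harder-Narasimhan filtrations, framed moduli spaces and the K\"unneth formula for Chow groups all drop out of the argument.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $Q$ be a quiver with an involution $\sigma$, a duality structure and a compatible stability $\theta$. The cohomology of the stack of semistable self-dual representations of $Q$ is a module over the slope zero cohomological Hall algebra of Kontsevich and Soibelman \cite{KS}. This module was introduced by Young \cite{Y2}. For $\sigma$-symmetric $Q$, its space of generators $W_Q^{\mathsf{prim},\theta}$ is by definition the cohomological orientifold Donaldson-Thomas invariant. Franzen and Young \cite[Theorem 4.1]{FY} proved that $W_Q^{\mathsf{prim},\theta}$ is the rational Chow group of the moduli space of $\sigma$-stable self-dual representations, in analogy with a theorem of Franzen and Reineke \cite{FR} on ordinary representations. The purpose of this paper is to prove the theorem of Franzen and Young by a simpler method. More recent work on cohomological integrality for symmetric stacks \cite{Hen}, \cite{BDIKP} relates invariants of this kind to the intersection cohomology of semistable moduli spaces. That is a different description, and we know of no proof of the Chow theoretic one besides that of \cite{FY}.

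The difficulty lies in showing that the equivariant cycle map of the semistable locus is bijective. For projective quotients without strictly semistable points, results of this type can be found in \cite{KW}, \cite{Hal}. In \cite{FY} the space of self-dual representations is stratified by $\sigma$-Harder-Narasimhan type, the strata are ordered by their polygons, and the stratification is shown to be equivariantly perfect. The cycle map is then proved to be bijective on each stratum by induction on the dimension vector. This induction has two further inputs. One is a K\"unneth formula for Chow groups, due to Totaro \cite{To}. The other is the bijectivity of the cycle map for ordinary quivers \cite[Theorem 5.1]{FR}, which in turn rests on framed moduli spaces and on Reineke's vanishing theorem for odd cohomology \cite{Re}.

We also use a stratification, but we obtain what is needed about a stratum from the space which contains it. Let $i:S\hookrightarrow X$ be a closed stratum with normal Euler class $\eu$, and suppose that all equivariant cohomology classes on $X$ are algebraic. For any class $a$ on $S$, the class $\eu\cdot a=i^*i_*a$ is then algebraic. Atiyah and Bott observed that $\eu$ is not a zero divisor, because it is a polynomial with invertible leading coefficient \cite[Proposition 13.4]{AB}. For the same reason, $\eu$ is not a zero divisor \emph{modulo algebraic classes} (Lemma \ref{lem:divide}). Hence $a$ is algebraic, and it follows that bijectivity of the cycle map passes from $X$ to $X\setminus S$. This replaces the induction on dimension vectors together with both of its inputs. The result for ordinary quivers, with rational coefficients, becomes a special case (Corollary \ref{cor:ordinary}).

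There is a second saving. Since the strata no longer have to be built from smaller semistable loci, Harder-Narasimhan filtrations are not needed. A single subrepresentation suffices, namely the smallest one on which $\theta$ is maximal. The resulting stratification is constructed from scratch in Section \ref{sec:strata}. The cycle map is treated in Section \ref{sec:cycle}, and the theorem of Franzen and Young is Theorem \ref{thm:main}.

Several ingredients are borrowed. Splitting Thom-Gysin sequences by means of Euler classes is the method of Atiyah and Bott \cite{AB} and Kirwan \cite{Ki}. The smallest maximizing subrepresentation is the torsion part for a well known torsion pair; see \cite[\S 3]{BKT}. The passage from the semistable to the stable locus in Section \ref{sec:DT} follows \cite{FR} and \cite[Proposition 3.4]{FY}, except that we do without the Chow K\"unneth formula. Finally, the principle that strata inherit properties of the ambient stack has a categorical counterpart in the semiorthogonal decompositions of Halpern-Leistner \cite{HL}. No result of \cite{FY} or \cite{FR} is assumed. Apart from the construction of the moduli spaces, we quote only the general facts listed in Section \ref{sec:equivariant}.

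\subsection*{Notation}
Varieties are complex and need not be connected. Chow groups and cohomology groups always have rational coefficients.

\section{Background material}

\subsection{Self-dual quiver representations}

We follow the conventions of \cite{Y1}, \cite{FY}. Let $Q=(Q_0,Q_1)$ be a finite quiver. For a dimension vector $d\in\ZZ_{\geq0}Q_0$ put $\dim d=\sum_i d_i$. Representations of $Q$ on $\CC^d=\bigoplus_i\CC^{d_i}$ form a vector space $R_d$, on which $\GL_d=\prod_i\GL_{d_i}(\CC)$ acts.

Fix an involution $\sigma$ of $Q$ which reverses arrows and fixes every arrow of the form $i\to\sigma(i)$. Fix also a duality structure, that is, signs $s_i=s_{\sigma(i)}$ and $\tau_\alpha$ with $\tau_\alpha\tau_{\sigma(\alpha)}=s_is_j$ for all arrows $\alpha:i\to j$. A self-dual representation is a representation $(M,m)$ together with perfect pairings $M_i\times M_{\sigma(i)}\to\CC$ such that
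\[
\langle x,x'\rangle=s_i\langle x',x\rangle,\qquad
\langle m_\alpha x,y\rangle=\tau_\alpha\langle x,m_{\sigma(\alpha)}y\rangle
\]
for $x\in M_i$, $x'\in M_{\sigma(i)}$, $\alpha:i\to j$ and $y\in M_{\sigma(j)}$. If $V\subset M$ is a subrepresentation, then so is $V^\perp$. A subrepresentation $U$ is isotropic if $U\subset U^\perp$, and in that case $M\git U=U^\perp/U$ is again self-dual.

The letter $e$ will always denote the dimension vector of a self-dual representation. Thus $\sigma(e)=e$, and $e_i$ is even if $\sigma(i)=i$ and $s_i=-1$. Up to isometry there is only one choice of pairings on $\CC^e$, which we fix. Write $R_e^\sigma\subset R_e$ for the linear subspace of self-dual representations and $\sG_e^\sigma\subset\GL_e$ for the isometry group. The latter is a product of general linear, orthogonal and symplectic groups. The value at $e$ of the self-dual Euler form is
\[
\mathcal{E}(e)=\dim\sG_e^\sigma-\dim R_e^\sigma.
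\]

\subsection{Moduli spaces}

Fix a $\sigma$-compatible stability, that is, a linear form $\theta:\ZZ Q_0\to\ZZ$ with $\theta\circ\sigma=-\theta$. We write $\theta(V)$ for its value on the dimension vector of $V$. A representation $U$ with $\theta(U)=0$ is semistable if $\theta(V)\leq0$ for all subrepresentations $V\subset U$. A self-dual representation $M$ always has $\theta(M)=0$. It is $\sigma$-semistable if $\theta(U)\leq0$ for all non-zero isotropic subrepresentations $U$, and $\sigma$-stable if $\theta(U)<0$ for all such $U$. These conditions define invariant open subsets
\[
R_d^{\tss}\subset R_d,\qquad R_e^{\sigma,\tst}\subset R_e^{\sigma,\tss}\subset R_e^\sigma.
\]
By \cite[Theorem 3.7]{Y1}, $\sigma$-stability is stability in the sense of geometric invariant theory. In particular, $\sG_e^\sigma$ acts properly on $R_e^{\sigma,\tst}$ and there is a geometric quotient, the moduli space $\mathfrak{M}_e^{\sigma,\tst}$.

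\subsection{Equivariant Chow groups and cohomology}
\label{sec:equivariant}

Let a linear algebraic group $\sG$ act on a smooth variety $X$. The cycle map $\cl:A_\sG^\bullet(X)\to H_\sG^\bullet(X)$ is a ring homomorphism which doubles degrees. It commutes with pullback, change of group, proper pushforward and Chern classes \cite[\S 2]{EG2}. Classes in its image are called \emph{algebraic}. When we say that $\cl$ is surjective or bijective, the target is the whole of $H_\sG^\bullet(X)$, odd degrees included. We use the following standard facts.

\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item\label{E:homotopy} Both theories are unchanged on replacing $X$ by an equivariant vector bundle over $X$, a group by a Levi subgroup, or a pair $(\sG,\sG\times_\sP Z)$ by $(\sP,Z)$. If $\CC^\times$ acts trivially, then $A^\bullet_{\sG\times\CC^\times}(X)=A^\bullet_\sG(X)[t]$ and $H^\bullet_{\sG\times\CC^\times}(X)=H^\bullet_\sG(X)[t]$, where $t$ is the first Chern class of the standard character.

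\item\label{E:point} If $\sG$ is reductive and $X$ is a point, then $\cl$ is bijective. For connected $\sG$ both sides are the Weyl invariant polynomials in the characters of a maximal torus \cite{EG1}. In general one takes invariants under the group of components.

\item\label{E:local} If $\pi:Y\to X$ is a proper equivariant map of smooth varieties, then
\[
A_\sG^\bullet(Y)\xrightarrow{\pi_*}A_\sG^\bullet(X)\to A_\sG^\bullet(X\setminus\pi(Y))\to0
\]
is exact. This is the localization sequence \cite[Proposition 1.8]{Fu}, combined with the surjectivity of pushforward of rational cycles along a proper surjection.

\item\label{E:gysin} If $i:S\hookrightarrow X$ is a smooth closed invariant subvariety, then $i_*:H_\sG^\bullet(S)\to H_\sG^\bullet(X)$ and restriction to $X\setminus S$ fit into the long exact Thom-Gysin sequence. Moreover, $i^*i_*$ is multiplication by the equivariant Euler class of the normal bundle.

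\item\label{E:quotient} If $X$ is equidimensional and $\sG$ acts properly with geometric quotient $X/\sG$, then $A_\sG^k(X)\simeq A_{\dim X-\dim\sG-k}(X/\sG)$ \cite[Theorems 3 and 4]{EG2}.
\end{enumerate}

\section{A stratification by one subrepresentation}
\label{sec:strata}

\subsection{Maximizing subrepresentations}

Let $M$ be self-dual of dimension vector $e$. Any two subrepresentations $V,V'\subset M$ satisfy
\begin{equation}
\label{eq:theta}
\theta(V\cap V')+\theta(V+V')=\theta(V)+\theta(V'),\qquad \theta(V^\perp)=\theta(V).
\end{equation}
The second identity holds because $V^\perp$ has dimension vector $e-\sigma(d)$ when $V$ has dimension vector $d$. Call a subrepresentation $U\subset M$ \emph{maximizing} if $\theta(V)\leq\theta(U)$ for all subrepresentations $V\subset M$, isotropic or not.

\begin{Lem}
\label{lem:smallest}
There is a smallest maximizing subrepresentation $U_M\subset M$. It is isotropic, and $\Hom(U_M,M/U_M)=0$. In particular, $M$ is $\sigma$-semistable if and only if $\theta(V)\leq0$ for all subrepresentations $V\subset M$.
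\end{Lem}

\begin{proof}
By \eqref{eq:theta}, maximizing subrepresentations are closed under intersection and under $V\mapsto V^\perp$. So there is a smallest one, $U=U_M$, and $U\subset U^\perp$. The last assertion follows from this. A non-zero morphism $U\to M/U$, with kernel $K\subsetneq U$ and image $V/U$, would give $\theta(V)-\theta(U)=\theta(U)-\theta(K)>0$, which is impossible.
\end{proof}

\begin{Lem}
\label{lem:graded}
An isotropic subrepresentation $U\subset M$ is maximizing if and only if $M\git U$ is $\sigma$-semistable and $\theta(V)\leq\theta(U)$ for all subrepresentations $V\subsetneq U$. It equals $U_M$ if and only if, in addition, these inequalities are strict.
\end{Lem}

\begin{proof}
The two conditions are clearly necessary for $U$ to be maximizing. Assume that they hold, and let $V\subset M$ be a subrepresentation. We claim that
\[
\theta(V)\leq\theta(V\cap U^\perp)\leq\theta(V\cap U)\leq\theta(U).
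\]
The first inequality follows from \eqref{eq:theta}, since $\theta(V+U^\perp)=\theta(V^\perp\cap U)\leq\theta(U)=\theta(U^\perp)$. The second follows from Lemma \ref{lem:smallest}, since $(V\cap U^\perp)/(V\cap U)$ embeds in $M\git U$. The third holds by assumption. Thus $U$ is maximizing. It is then equal to $U_M$ exactly when none of its proper subrepresentations is maximizing.
\end{proof}

\subsection{The strata}
\label{sec:incidence}

Fix $e$ and abbreviate $R=R_e^\sigma$ and $\sG=\sG_e^\sigma$. Let $D$ be the finite set of dimension vectors $d$ for which $e'=e-d-\sigma(d)$ has non-negative entries. These are the dimension vectors of the graded isotropic subspaces of $\CC^e$. For $d\in D$ put
\[
Y_d=\{(M,U)\mid M\in R,\ U\subset M\text{ an isotropic subrepresentation of dimension vector }d\}.
\]
The projection $\pi_d:Y_d\to R$ is proper.

Choose a graded decomposition $\CC^e=E\oplus E_0\oplus E'$, where $E$ and $E'$ are isotropic of dimension vectors $d$ and $\sigma(d)$ and $E_0=(E\oplus E')^\perp$. Let $\sP\subset\sG$ be the stabilizer of $E$. The stabilizer $\sL=\GL_d\times\sG_{e'}^\sigma$ of all three summands is a Levi subgroup of $\sP$. Let $\lambda$ be the central cocharacter of $\sL$ with weights $1,0,-1$ on $E,E_0,E'$. Its fixed subspace in $R$ is $R^\lambda=R_d\times R_{e'}^\sigma$. This lies in the subspace $R^+\subset R$ of representations preserving $E$, and
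\[
p:R^+\to R^\lambda,\qquad M\mapsto(E,M\git E)
\]
is a linear retraction, equivariant for $\sP\to\sL$. We suppress the dependence of these objects on $d$.

By Witt's theorem $Y_d=\sG\times_\sP R^+$. An $\sL$-invariant open subset $F\subset R^\lambda$ determines a smooth open subvariety $Y_d(F)=\sG\times_\sP p^{-1}(F)$ of $Y_d$. By \ref{E:homotopy}, restriction to $F$ gives ring isomorphisms
\begin{equation}
\label{eq:levi}
A_\sG^\bullet(Y_d(F))\xrightarrow{\sim}A_\sL^\bullet(F),\qquad
H_\sG^\bullet(Y_d(F))\xrightarrow{\sim}H_\sL^\bullet(F),
\end{equation}
which commute with $\cl$.

List the vectors $d\in D$ with $\theta(d)>0$ as $d^1,\dots,d^n$, in order of decreasing $\theta(d)$ and, for equal values of $\theta$, in order of increasing $\dim d$. Break any remaining ties arbitrarily. The sets $X_k=R\setminus\bigcup_{j\leq k}\pi_{d^j}(Y_{d^j})$ are open and invariant, and
\[
R=X_0\supset X_1\supset\dots\supset X_n=R_e^{\sigma,\tss}.
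\]

\begin{Prop}
\label{prop:strata}
Let $d=d^k$ and $F=X_{k-1}\cap R^\lambda$. Then $\pi_d$ maps $Y_d(F)$ isomorphically onto the closed subvariety $S=X_{k-1}\setminus X_k$ of $X_{k-1}$. At each point of $F$, all weights of $\lambda$ on the normal space to $S$ are non-zero.
\end{Prop}

\begin{proof}
Let $M\in R$ have an isotropic subrepresentation $U\neq U_M$ with $\theta(U)>0$. Then either $\theta(U_M)>\theta(U)$, or $U$ is maximizing and $U_M\subsetneq U$. In both cases the dimension vector of $U_M$ comes strictly before that of $U$ in our list. It follows that
\begin{equation}
\label{eq:fibre}
\pi_d^{-1}(X_{k-1})=\{(M,U)\in Y_d\mid U=U_M\}.
\end{equation}
By Lemma \ref{lem:graded}, whether a point $M\in R^+$ satisfies $E=U_M$ depends only on $p(M)$. Hence $X_{k-1}\cap R^+=p^{-1}(F)$, and the set \eqref{eq:fibre} is $Y_d(F)$.

The map $\pi_d:Y_d(F)\to X_{k-1}$ is therefore proper and injective, with image $S$. A tangent vector at $(M,U_M)$ which is killed by its differential is a first order deformation of $U_M$ as a subrepresentation of the fixed representation $M$. It is thus an element of $\Hom(U_M,M/U_M)$, which vanishes by Lemma \ref{lem:smallest}. So the map is a closed embedding.

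Finally, $S$ contains the open subset $F$ of $R^\lambda$. The normal space at a point of $F$ is therefore a quotient of $R/R^\lambda$, on which $\lambda$ has no zero weight.
\end{proof}

\section{The cycle map}
\label{sec:cycle}

\subsection{Dividing by an Euler class}

The first half of the next statement is the lemma of Atiyah and Bott \cite[Proposition 13.4]{AB}. The second half is what shortens the proof.

\begin{Lem}
\label{lem:divide}
Let a linear algebraic group $\sL$ act on a smooth connected variety $F$, and let $\lambda:\CC^\times\to\sL$ be a central cocharacter which acts trivially on $F$. Let $\eu$ be the Euler class of an $\sL$-equivariant algebraic vector bundle on $F$ on whose fibres $\lambda$ has no zero weight. Then for each $a\in H_\sL^\bullet(F)$:
\begin{enumerate}[label=(\roman*)]
\item if $\eu\cdot a=0$, then $a=0$;
\item if $\eu\cdot a$ is algebraic, then $a$ is algebraic.
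\end{enumerate}
\end{Lem}

\begin{proof}
Write $H=H_\sL^\bullet(F)$ and let $B\subset H$ be the subring of algebraic classes, which contains $\eu$. By \ref{E:homotopy}, pullback along the homomorphism $\sL\times\CC^\times\to\sL$, $(g,z)\mapsto g\lambda(z)$, is a ring homomorphism
\[
\Delta:H\to H[t],\qquad\text{with}\qquad\Delta(B)\subset B[t],\qquad\Delta(a)|_{t=0}=a.
\]
Let $c$ be the rank of the bundle. As $\Delta(\eu)$ has cohomological degree $2c$, its degree in $t$ is at most $c$, and the coefficient of $t^c$ lies in $H^0=\QQ$. Restricting to the group $\CC^\times$ and to a point of $F$, we see that this coefficient is the product of the weights of $\lambda$, which is non-zero.

Thus $\Delta(\eu)\in B[t]$ has invertible leading coefficient, and so acts injectively on $N[t]$ for every $B$-module $N$. Take $N=H$ for (i) and $N=H/B$ for (ii). If $\eu\cdot a$ vanishes in $N$, then $\Delta(\eu)\Delta(a)=\Delta(\eu\cdot a)$ vanishes in $N[t]$. Hence so does $\Delta(a)$, and setting $t=0$ shows that $a$ vanishes in $N$.
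\end{proof}

\subsection{Comparison of Chow groups and cohomology}

\begin{Thm}[{\textit{cf.} \cite[Theorem 3.1]{FY}}]
\label{thm:cycle}
For each $e$ the cycle map
\[
\cl:A_{\sG_e^\sigma}^\bullet(R_e^{\sigma,\tss})\to H_{\sG_e^\sigma}^\bullet(R_e^{\sigma,\tss})
\]
is bijective.
\end{Thm}

\begin{proof}
We show that $\cl$ is bijective for each $X_k$. For the vector space $X_0$ this follows from \ref{E:homotopy} and \ref{E:point}. Assume it for $X_{k-1}$ and let $i:S\hookrightarrow X_{k-1}$ be the complement of $X_k$, which we may suppose non-empty. The set $F$ of Proposition \ref{prop:strata} is then a non-empty Zariski open subset of a vector space, so it is smooth and connected. By that proposition and \eqref{eq:levi}, both conclusions of Lemma \ref{lem:divide} hold for the normal Euler class $\eu\in H_\sG^\bullet(S)$.

For $a\in H_\sG^\bullet(S)$ we have $i^*i_*a=\eu\cdot a$. Part (i) of the lemma shows that $i_*$ is injective. By \ref{E:local} and \ref{E:gysin} we get a commutative diagram with exact rows
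\[
\begin{CD}
A_\sG^\bullet(S)@>{i_*}>>A_\sG^\bullet(X_{k-1})@>>>A_\sG^\bullet(X_k)@>>>0\\
@VV{\cl}V @VV{\cl}V @VV{\cl}V\\
H_\sG^\bullet(S)@>{i_*}>>H_\sG^\bullet(X_{k-1})@>>>H_\sG^\bullet(X_k)@>>>0.
\end{CD}
\]
The middle vertical map is bijective. In particular $i_*a$ is algebraic for every $a$, and hence so is $\eu\cdot a=i^*i_*a$. By part (ii) of the lemma, the left vertical map is surjective. The middle map therefore identifies the images of the two maps $i_*$, and so the right vertical map is bijective.
\end{proof}

\begin{Cor}[{\textit{cf.} \cite[Theorem 5.1]{FR}}]
\label{cor:ordinary}
If $\theta(d)=0$, then $\cl:A_{\GL_d}^\bullet(R_d^{\tss})\to H_{\GL_d}^\bullet(R_d^{\tss})$ is bijective.
\end{Cor}

\begin{proof}
As in \cite{Y2}, consider the quiver $Q\sqcup Q^{op}$ with the involution exchanging the two parts. Take all signs equal to $1$, and the stability $(\theta,-\theta)$. For $e=(d,d)$ we have $(\sG_e^\sigma,R_e^\sigma)=(\GL_d,R_d)$, with $U\in R_d$ corresponding to the self-dual representation $U\oplus U^\vee$. The subrepresentations of the latter are $V\oplus(U/V')^\vee$, for subrepresentations $V,V'\subset U$, and the stability takes the value $\theta(V)+\theta(V')$ on them. By Lemma \ref{lem:smallest} the $\sigma$-semistable locus is $R_d^{\tss}$, so Theorem \ref{thm:cycle} applies.
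\end{proof}

\section{Application to orientifold Donaldson-Thomas theory}
\label{sec:DT}

\subsection{The cohomological Hall module}

We recall the definition of the invariants \cite{Y2}, \cite[\S\S 3.1, 4.1]{FY} in the notation of Section \ref{sec:incidence}. The slope zero semistable Hall algebra and the semistable Hall module have homogeneous components
\[
\mathcal{H}_d=H_{\GL_d}^\bullet(R_d^{\tss})\quad(\theta(d)=0),\qquad
\mathcal{M}_e=H_{\sG_e^\sigma}^\bullet(R_e^{\sigma,\tss}).
\]
In $\mathcal{M}_e$ the group $H^k$ is placed in degree $k+\mathcal{E}(e)$.

Let $d\in D$ satisfy $\theta(d)=0$, and put $F_d=R_d^{\tss}\times R_{e'}^{\sigma,\tss}$. For $(M,U)\in Y_d$, Lemma \ref{lem:smallest} says that $M$ is $\sigma$-semistable if and only if $U$ is maximizing. By Lemma \ref{lem:graded} we therefore have
\[
\pi_d^{-1}(R_e^{\sigma,\tss})=Y_d(F_d).
\]
The action $\star$ is given by pullback along $(M,U)\mapsto(U,M\git U)$ followed by pushforward along $(M,U)\mapsto M$. In other words, it is the composition
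\begin{equation}
\label{eq:action}
\mathcal{H}_d\otimes\mathcal{M}_{e'}\xrightarrow{\sim}H_\sL^\bullet(F_d)\xrightarrow{\sim}H_\sG^\bullet(Y_d(F_d))\xrightarrow{\pi_{d*}}\mathcal{M}_e,
\end{equation}
where the first map is the K\"unneth isomorphism in cohomology and the second is inverse to \eqref{eq:levi}. Let $D_0$ be the set of non-zero $d\in D$ with $\theta(d)=0$, and put
\[
W_{Q,e}^{\mathsf{prim},\theta}=\mathcal{M}_e\Big/\sum_{d\in D_0}\mathcal{H}_d\star\mathcal{M}_{e-d-\sigma(d)}.
\]
This is a graded vector space, with degree $l$ part $W_{Q,(e,l)}^{\mathsf{prim},\theta}$. When $Q$ is $\sigma$-symmetric it is the cohomological orientifold Donaldson-Thomas invariant. That hypothesis serves to make $\star$ compatible with the usual grading of the Hall algebra, and we will not need it.

\subsection{The theorem of Franzen and Young}

\begin{Thm}[{\cite[Theorem 4.1]{FY}}]
\label{thm:main}
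Let $Q$ be a quiver with involution and duality structure, for instance a $\sigma$-symmetric one, and let $\theta$ be a $\sigma$-compatible stability. For all $e$ and $l$,
\[
W_{Q,(e,l)}^{\mathsf{prim},\theta}\simeq
\begin{cases}
A_{-\frac12(l+\mathcal{E}(e))}(\mathfrak{M}_e^{\sigma,\tst})&\text{if $l+\mathcal{E}(e)$ is even},\\
0&\text{if $l+\mathcal{E}(e)$ is odd}.
\end{cases}
\]
In particular, $W_{Q,(e,l)}^{\mathsf{prim},\theta}$ vanishes unless $\mathcal{E}(e)\leq l\leq-\mathcal{E}(e)$.
\end{Thm}

\begin{proof}
By the definition of $\sigma$-stability, the complement of $R_e^{\sigma,\tst}$ in $R_e^{\sigma,\tss}$ is the union of the images of the proper maps $\pi_d:Y_d(F_d)\to R_e^{\sigma,\tss}$ for $d\in D_0$. Hence \ref{E:local} and \eqref{eq:action} give a commutative diagram with exact rows
\[
\begin{CD}
\bigoplus_{d\in D_0}A_\sG^\bullet(Y_d(F_d))@>>>A_\sG^\bullet(R_e^{\sigma,\tss})@>>>A_\sG^\bullet(R_e^{\sigma,\tst})@>>>0\\
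@VV{\cl}V @VV{\cl}V\\
\bigoplus_{d\in D_0}H_\sG^\bullet(Y_d(F_d))@>>>\mathcal{M}_e@>>>W_{Q,e}^{\mathsf{prim},\theta}@>>>0.
\end{CD}
\]
The second vertical map is bijective by Theorem \ref{thm:cycle}. The first is surjective: by \eqref{eq:action} each summand of its target is spanned by products of classes pulled back from $\mathcal{H}_d$ and $\mathcal{M}_{e'}$, and these are algebraic by Corollary \ref{cor:ordinary} and Theorem \ref{thm:cycle}. So $\cl$ induces an isomorphism
\[
A_\sG^\bullet(R_e^{\sigma,\tst})\xrightarrow{\sim}W_{Q,e}^{\mathsf{prim},\theta},
\]
which carries $A^k$ to degree $l=2k+\mathcal{E}(e)$. By \ref{E:quotient} we have $A_\sG^k(R_e^{\sigma,\tst})\simeq A_{-\mathcal{E}(e)-k}(\mathfrak{M}_e^{\sigma,\tst})$, and $-\mathcal{E}(e)-k=-\frac12(l+\mathcal{E}(e))$. This group vanishes unless $0\leq k\leq-\mathcal{E}(e)$, which gives the bounds on $l$.
\end{proof}

As in \cite[Corollary 4.2]{FY}, orientifold integrality follows.

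\begin{Cor}
The space $W_{Q,e}^{\mathsf{prim},\theta}$ is finite dimensional for each $e$.
\end{Cor}

\begin{proof}
It is non-zero in only finitely many degrees, and each $A_\sG^k(R_e^{\sigma,\tst})$ is a quotient of the finite dimensional space $A_\sG^k(R)$.
\end{proof}

\end{document}
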